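\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cN{\mathcal{N}}
\def\cL{\mathcal{L}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\Osc{\operatorname{Osc}}
\def\eref#1{(\ref{#1})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Hypothesis}{Hypothesis}

\begin{document}
\title{Super-diffusivity in a shear flow model without separation between scales.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the planar diffusion $dy_t=d\omega_t+h'(y_t.e_1)e_2\,dt$, $y_0=0$. For an arbitrary stream function $h$ of moderate growth we prove an exact finite-time version of Taylor's dispersion formula. It implies that $\frac{d}{dt}\E[(y_t.e_2)^2]-1$ always lies between $1/2$ and $8$ times the variance of $h(\omega_t.e_1)$. We apply this to the flows $h(x)=\sum_n\gamma_nh_n(x/R_n)$, which Ben Arous and Owhadi proved to be super-diffusive when the scales $R_n$ are sufficiently separated. With no such assumption, we give a necessary and sufficient condition for the variance of $y_t.e_2$ to be of order $t\gamma_n^2$ when $R_n^2\le t<R_{n+1}^2$, and we compute the optimal separation between scales that guarantees it. We also show that for any profiles $h_n$ and any scale ratios the predicted exponent is correct, in mean square and almost surely, for all growth rates of $\gamma_n$ outside a set of Hausdorff dimension zero.
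\end{abstract}

\tableofcontents

\section{Introduction}
Since the observations of Richardson \cite{Ri}, the fast spreading of a tracer in a turbulent fluid has been attributed to the ever larger eddies that it meets as time goes on. Shear flows are the simplest setting for this mechanism. If the stream function $h$ is periodic, the effective diffusivity along the flow is given by Taylor's formula \cite{Ta}, which in our normalization reads
\begin{equation}\label{taylor}
D=1+4\Var(h),
\end{equation}
the variance being taken over one period. Random shear flows with enough energy at large scales are super-diffusive; see G. Matheron and G. de Marsily \cite{MM}, M. Avellaneda and A. Majda \cite{AM} and G. Gaudron \cite{Ga}.

G. Ben Arous and H. Owhadi \cite{BO} considered a deterministic sum of infinitely many periodic shear flows, with periods $R_n$ and amplitudes $\gamma_n$. They proved that the mean squared displacement at times $t\approx R_n^2$ is of order $t\gamma_n^2$, provided that the ratios $R_{n+1}/R_n$ exceed a large constant which is not made explicit. They also pointed out that for smaller ratios the scales may overlap and cancel each other. Homogenization over infinitely many scales has since been developed for other flows by H. Owhadi \cite{Ow}, by S. Armstrong and V. Vicol \cite{AV}, and by S. Armstrong, A. Bou-Rabee and T. Kuusi \cite{ABK}. These works do not cover the model of \cite{BO}, for which we know of no later improvement.

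Our aim is to treat this model for all scale ratios. We do not homogenize the scales one after another. We first prove an identity which extends \eref{taylor} to finite times and non-periodic $h$, and which determines the mean squared displacement up to absolute constants (theorem \ref{thm:identity}). Upper bounds on $\int_0^th'(\omega_s.e_1)ds$ by weighted $L^2$ norms of $h$ are classical \cite{FPS,Ei}; what matters here is the identity and the lower bound. From them we deduce an exact criterion for the behavior found in \cite{BO} (theorem \ref{thm:criterion}), the optimal separation between scales (theorem \ref{thm:threshold}), and the fact that for almost all amplitudes no separation is needed to get the right exponent (theorem \ref{thm:generic}).

Similar cancellations occur at small scales in Weierstrass-type functions, for which dichotomies were proved by J. Kaplan, J. Mallet-Paret and J. Yorke \cite{KMY}, T.-Y. Hu and K.-S. Lau \cite{HL}, and H. Ren and W. Shen \cite{RS}. We borrow three ideas from that subject: summing Fourier coefficients along geometric progressions, completing a self-similar series to a two-sided one, and viewing exceptional amplitudes as zeros of a power series.

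\section{The model}
Let $\omega_t$ be a standard planar Brownian motion and $b_t=\omega_t.e_1$. The diffusion in the shear flow with stream function $h$ is the solution of
\begin{equation}\label{sde}
dy_t=d\omega_t+h'(y_t.e_1)\,e_2\,dt,\qquad y_0=0 .
\end{equation}
Thus $y_t.e_1=b_t$, and the displacement along the flow is
\begin{equation}\label{Z}
Z_t:=y_t.e_2=\omega_t.e_2+\int_0^th'(b_s)\,ds .
\end{equation}
We work at two levels of generality. The first hypothesis only serves to make the moments finite.

\begin{Hypothesis}\label{H1}
$h\in C^1(\R)$ and $|h'(x)|\le Be^{B|x|}$ for some $B<\infty$.
\end{Hypothesis}

For the second one, let $R_0=\gamma_0=1$, let the ratios $r_n=R_n/R_{n-1}$ be integers, and put
\[
\rho_{\min}=\inf_{n\geq1} r_n,\quad \rho_{\max}=\sup_{n\geq1} r_n,\quad
\gamma_{\min}=\inf_{n\geq0}\frac{\gamma_{n+1}}{\gamma_n},\quad \gamma_{\max}=\sup_{n\geq0}\frac{\gamma_{n+1}}{\gamma_n}.
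\]

\begin{Hypothesis}\label{H2}
For $m=1$ or $m=2$,
\begin{equation}\label{series}
h(x)=\sum_{n=0}^\infty\gamma_nh_n(x/R_n),\qquad \rho_{\min}\ge2,\qquad 1<\gamma_{\min}\le\gamma_{\max}<\rho_{\min}^m,
\end{equation}
where the $h_n$ are real $C^m$ functions of period $1$ such that
\[
\Var(h_n)=1,\qquad h_n^{(i)}(0)=0\ \text{ for } 0\le i<m,\qquad K:=\sup_n\|h_n^{(m)}\|_\infty<\infty .
\]
\end{Hypothesis}

The cases $m=1$ and $m=2$ are the two settings of \cite{BO}, except that we allow $\rho_{\max}=\infty$. The inequality
\[
\beta:=\gamma_{\max}\,\rho_{\min}^{-m}<1
\]
is the one used there to make the series converge. It implies that $h\in C^m$ and that $h^{(m)}$ is bounded, so hypothesis \ref{H2} implies hypothesis \ref{H1}.

For $t\ge1$ we define $n(t)$ by $R_{n(t)}^2\le t<R_{n(t)+1}^2$. We write $\hat h_n(k)=\int_0^1h_n(x)e^{-2\pi ikx}dx$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $m,K,\rho_{\min},\gamma_{\min},\gamma_{\max}$. The notation $f\asymp g$ means that $f/g$ stays between two positive constants for $t\geq1$.

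\section{Main results}
\subsection{Under the hypothesis \ref{H1}}
Write $\overline b_t=\max_{s\le t}b_s$ and $\underline b_t=\min_{s\le t}b_s$.

\begin{theorem}\label{thm:identity}
For every $t>0$,
\begin{equation}\label{identity}
\frac{d}{dt}\E[Z_t^2]=1+\E\Big[\big(h(\overline b_t)-h(b_t)\big)^2\Big]+\E\Big[\big(h(\underline b_t)-h(b_t)\big)^2\Big]
\end{equation}
and
\begin{equation}\label{twosided}
(4-2\sqrt3)\Var[h(b_t)]\le\frac{d}{dt}\E[Z_t^2]-1\le(4+2\sqrt3)\Var[h(b_t)].
\end{equation}
\end{theorem}

\paragraph*{Remark}
If $h$ is periodic, $(\overline b_t,b_t)$ becomes equidistributed modulo the period and \eref{identity} converges to \eref{taylor}. In general, put $v(t)=\Var[h(b_t)]$. The function
$\sqrt{2\pi t}\,v(t)=\inf_a\int(h(x)-a)^2e^{-x^2/2t}dx$ is nondecreasing, so integrating \eref{twosided} gives
\[
1+\tfrac15\,v(t/2)\le\E[Z_t^2]/t\le1+15\,v(t).
\]
Hence for any $\nu\ge0$, one has $\E[Z_t^2]\asymp t^{1+\nu}$ if and only if $1+v(t)\asymp t^\nu$.

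\subsection{Under the hypothesis \ref{H2}}
Several terms of \eref{series} may contribute to the same frequency $\xi\ne0$. Its total amplitude is the absolutely convergent sum
\begin{equation}\label{hhat}
\hat h(\xi)=\sum_{j\,:\,\xi R_j\in\Z}\gamma_j\,\hat h_j(\xi R_j).
\end{equation}
We will compare the two quantities
\begin{equation}\label{aS}
a_n=\frac1{\gamma_n}\sup_{k\ge1}\big|\hat h(k/R_n)\big|\qquad\text{and}\qquad S(t)=\frac{\Var[Z_t]}{t\,\gamma_{n(t)}^2}.
\end{equation}
Our lower bounds concern the variance of $Z_t$. They are therefore stronger than lower bounds on $\E[Z_t^2]$, which could be produced by a mean drift.

\begin{theorem}\label{thm:criterion}
For all $t\ge1$,
\begin{equation}\label{upper}
\Var[Z_t]\le\E[Z_t^2]\le C\,t\,\gamma_{n(t)}^2 .
\end{equation}
Moreover, as $t$ and $n$ tend to infinity,
\begin{enumerate}
\item[(i)] $\liminf S(t)>0$ if and only if $\liminf a_n>0$;
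\item[(ii)] $\limsup S(t)>0$ if and only if $\limsup a_n>0$;
\item[(iii)] $\ln S(t)=o(n(t))$ if and only if $\ln a_n=o(n)$.
\end{enumerate}
\end{theorem}

We next determine how much separation between scales forces $\liminf a_n>0$. Put
\[
\Lambda=\sup_n\,(2\pi)^{-2m}\int_0^1|h_n^{(m)}|^2dx,\qquad\text{so that}\qquad 1\le\Lambda\le(2\pi)^{-2m}K^2 .
\]
Let $\lambda_*$ be the solution in $(1,\rho_{\min}^{2m})$ of
\begin{equation}\label{secular}
(\lambda-1)\sum_{j=1}^\infty\frac{\gamma_{\max}^{2j}}{\rho_{\min}^{2mj}-\lambda}=1 .
\end{equation}
It exists and is unique, because the left side increases continuously from $0$ to $\infty$ on this interval.

\begin{theorem}\label{thm:threshold}
If $\Lambda<\lambda_*$, then for all $t\ge1$
\begin{equation}\label{sharp}
c\,t\,\gamma_{n(t)}^2\le\Var[Z_t]\le\E[Z_t^2]\le C\,t\,\gamma_{n(t)}^2,
\end{equation}
where $c$ depends also on $\lambda_*-\Lambda$. This holds in particular if
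\begin{equation}\label{explicit}
\rho_{\min}^m\ge(2\pi)^{-m}K\sqrt{1+\gamma_{\max}^2}.
\end{equation}
The threshold $\lambda_*$ is optimal. For each integer $\rho\ge2$ and each $\gamma\in(1,\rho^m)$ there is a flow with $R_n=\rho^n$, $\gamma_n=\gamma^n$ and $\Lambda=\lambda_*$ for which $\E[Z_t^2]\asymp t$.
\end{theorem}

\paragraph*{Remark}
When $\rho_{\max}<\infty$, \eref{sharp} gives $\E[Z_t^2]=t^{1+\nu(t)}$ with
\[
\nu(t)=\frac{\ln\gamma_{n(t)}}{\ln R_{n(t)}}+O\Big(\frac1{\ln t}\Big).
\]
Theorem 3.1 of \cite{BO} ($m=1$) requires $\rho_{\min}$ to exceed an unspecified constant. Theorem 3.3 of \cite{BO} ($m=2$) requires the same of $\rho_{\min}^2/\gamma_{\max}$, and also $\gamma_{\min}>2$. The threshold above is exact in terms of $\Lambda$. In terms of $K$ it is sharp up to an absolute factor: we will see that the right side of \eref{explicit} cannot be divided by $2\sqrt2$.

\medskip
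Beyond the threshold, cancellations are possible but rare. Fix any flow satisfying hypothesis \ref{H2}. For $\theta$ in the interval $I=(1/\gamma_{\min},1/\beta)$, which contains $1$, the flow with the same $h_n$ and $R_n$ and with amplitudes $\theta^n\gamma_n$ also satisfies hypothesis \ref{H2}. Let $a_n(\theta)$ and $S_\theta(t)$ be the quantities \eref{aS} for this flow.

\begin{theorem}\label{thm:generic}
Under hypothesis \ref{H2} alone:
\begin{enumerate}
\item[(a)] the set of $\theta$ such that $S_\theta(t)\to0$ has no accumulation point in $I$;
\item[(b)] $\ln S_\theta(t)=o(n(t))$ for all $\theta\in I$ outside a set of Hausdorff dimension zero.
\end{enumerate}
Neither the error term nor the exceptional set in (b) can be removed: there is a flow for which $\liminf S_\theta(t)=0$ for every $\theta\in I$, and for which the exceptional set contains a dense $G_\delta$ subset of $I$.
\end{theorem}

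For example, take $R_n=\rho^n$, $\gamma_n=\rho^{\alpha n}$ and any profiles $h_n$ as in hypothesis \ref{H2}. Then $\E[Z_t^2]=t^{1+\alpha+o(1)}$ for all $\alpha\in(0,m)$ outside a set of dimension zero, even if $\rho=2$. The next theorem shows that the anomaly is seen on almost every path.

\begin{theorem}\label{thm:paths}
If $\ln a_n=o(n)$, then almost surely
\begin{equation}\label{as}
\sup_{s\le t}|Z_s|=t^{\frac12+o(1)}\,\gamma_{n(t)}\qquad\text{as }t\to\infty .
\end{equation}
If $\liminf a_n>0$, then also $\E[|Z_t|^q]\asymp(\sqrt t\,\gamma_{n(t)})^q$ for every $q>0$.
\end{theorem}

When all the scales have the same shape there is a dichotomy, with exact asymptotics.

\begin{theorem}\label{thm:selfsimilar}
Let $h_n=\phi$, $R_n=\rho^n$ and $\gamma_n=\gamma^n$ for all $n$. Put $\alpha=\ln\gamma/\ln\rho$ and $W(x)=\sum_{n\in\Z}\gamma^n\phi(\rho^{-n}x)$. If $W\equiv0$, then $h$ is periodic and $\E[Z_t^2]\asymp t$. Otherwise
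\[
\E[Z_t^2]=t^{1+\alpha}\,\Psi(\ln t)+O(t^{1+\alpha/2})\qquad\text{as }t\to\infty,
\]
where $\Psi$ is continuous, positive and has period $2\ln\rho$. For given $\phi$ and $\rho$, the first case occurs for a set of $\gamma$ with no accumulation point in $(1,\rho^m)$.
\end{theorem}

\subsection{Physical interpretation}
The difference $h(x)-h(x')$ is the flux of fluid between the streamlines $x'$ and $x$. By \eref{identity}, the eddy diffusivity at time $t$ is the sum of the mean squared fluxes between the tracer and the two extreme streamlines that it has visited. In particular it is never negative.

\paragraph*{Overlapping ratios}
Let $H^n=\sum_{j\le n}\gamma_jh_j(\cdot/R_j)$. Since $H^n-H^{n-1}$ has variance $\gamma_n^2$, one of $\Var(H^n)$ and $\Var(H^{n-1})$ is at least $\gamma_n^2/4$. The effective diffusivities \eref{taylor} of the truncated flows are therefore always unbounded, even when the diffusion is normal. The reason is that the harmonics of the next scales can cancel $H^n$. Theorem \ref{thm:criterion} shows that the right picture is restored by truncating in frequency, as in \eref{aS}, instead of in the index $n$.

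\subsection{Remark: steeper spectra}
The restriction $m\le2$ is used only in subsection \ref{s:upper}, in the examples of subsection \ref{s:examples}, and in subsection \ref{s:paths}. So the following hold, with the same proofs, for every integer $m\ge1$: the bound \eref{upper}, the ``if'' parts of theorem \ref{thm:criterion}, the bound \eref{sharp}, parts (a) and (b) of theorem \ref{thm:generic}, and theorem \ref{thm:selfsimilar}. This covers all exponents $\alpha>0$, whereas \cite{BO} treats $\alpha<2$.

\section{Proofs under the hypothesis \ref{H1}}
For a function $g$ with $\E[g(b_t)^2]<\infty$, define the seminorm $\cN_t$ by
\[
\cN_t(g)^2=\E\Big[\big(g(\overline b_t)-g(b_t)\big)^2\Big]+\E\Big[\big(g(\underline b_t)-g(b_t)\big)^2\Big].
\]
Theorem \ref{thm:identity} follows from the identity \eref{identity}, proved in subsection \ref{s:identity}, and from the next proposition, proved in subsection \ref{s:gap}.

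\begin{proposition}\label{prop:gap}
If $\E[g(b_t)^2]<\infty$, then $\big|\cN_t(g)^2-4\Var[g(b_t)]\big|\le2\sqrt3\,\Var[g(b_t)]$.
\end{proposition}

\subsection{Reflection: proof of the equation \eref{identity}}\label{s:identity}
Write $f=h'$, let $p_t$ be the density of $b_t$, and let $\Phi_t(r)=\P(b_t>r)$. Hypothesis \ref{H1} justifies each use of Fubini's theorem below. By \eref{Z} and the independence of the two coordinates of $\omega$,
\[
\E[Z_t^2]=t+2\int_0^t\!\!\int_0^u\E[f(b_s)f(b_u)]\,ds\,du .
\]
The inner integral is continuous in $u$, so
\[
\frac d{dt}\E[Z_t^2]-1=2\iint_{\R^2} f(x)f(z)\int_0^tp_s(x)\,p_{t-s}(z-x)\,ds\,dx\,dz .
\]
For $\kappa>0$ one has $\int_0^\infty e^{-\kappa^2t/2}p_t(x)dt=\kappa^{-1}e^{-\kappa|x|}$. It follows that
\[
\int_0^tp_s(x)\,p_{t-s}(w)\,ds=\Phi_t(|x|+|w|),
\]
because both sides are continuous in $t>0$ and have Laplace transform $\kappa^{-2}e^{-\kappa(|x|+|w|)}$. Therefore
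\begin{equation}\label{kernel}
\frac d{dt}\E[Z_t^2]-1=2\iint_{x<z}f(x)f(z)\big[\Phi_t(|z|+z-x)+\Phi_t(|x|+z-x)\big]dx\,dz .
\end{equation}
On the other hand $h(\overline b_t)-h(b_t)$ is the integral of $f$ over $[b_t,\overline b_t]$, so
\[
\E\Big[\big(h(\overline b_t)-h(b_t)\big)^2\Big]=2\iint_{x<z}f(x)f(z)\,\P(b_t<x,\ \overline b_t>z)\,dx\,dz .
\]
For $z\ge0$ this probability is $\Phi_t(2z-x)$, by the reflection principle. For $z<0$ it is $\P(b_t<x)=\Phi_t(-x)$. In both cases it equals $\Phi_t(|z|+z-x)$, which gives the first term of \eref{kernel}. Changing $b$ into $-b$ gives $\P(\underline b_t<x,\ b_t>z)=\Phi_t(|x|+z-x)$ for $x<z$. So the second term of \eref{kernel} is $\E[(h(\underline b_t)-h(b_t))^2]$, and \eref{identity} is proved.

\subsection{Decorrelation between the endpoint and the maximum: proof of proposition \ref{prop:gap}}\label{s:gap}
By scaling we may take $t=1$. Write $b=b_1$, $U=\overline b_1$ and $V=\overline b_1-b_1$, so that $b=U-V$. By the reflection principle, $(U,V)$ has density $2(u+v)p_1(u+v)$ on $(0,\infty)^2$. Thus $(U,V)$ is exchangeable, and both $U$ and $V$ have the law $\mu(du)=2p_1(u)du$ of $|b|$.

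\begin{lemma}\label{lem:cov}
For $\varphi\in L^2(\mu)$ one has $|\Cov(\varphi(U),\varphi(V))|\le\frac12\Var[\varphi(U)]$.
\end{lemma}

\begin{proof}
We use the classical bound of a correlation by the mean square contingency \cite{Re}. Let $k$ be the density of $(U,V)$ with respect to $\mu\otimes\mu$. With $r=u+v$ and $x=(u-v)/r$,
\begin{align*}
\iint k^2\,d\mu\,d\mu&=\int_0^\infty\!\!\int_0^\infty(u+v)^2e^{-(u+v)^2+(u^2+v^2)/2}\,du\,dv
=\int_0^1\!\!\int_0^\infty r^3e^{-r^2(3-x^2)/4}\,dr\,dx\\
&=\int_0^1\frac{8\,dx}{(3-x^2)^2}=\frac23+\frac{2\ln(2+\sqrt3)}{3\sqrt3}<\frac54 .
\end{align*}
Hence $\|k-1\|_{L^2(\mu\otimes\mu)}<1/2$. For centered $\varphi$ the covariance is $\iint\varphi(u)\varphi(v)(k-1)\,d\mu\,d\mu$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

We now symmetrize, as is done for sums of independent variables in \cite{DKS}. We may assume $\E[g(b)]=0$. Let $g_+$ and $g_-$ be the even and odd parts of $g$, and let $\sigma_\pm^2=\E[g_\pm(b)^2]=\E[g_\pm(U)^2]$. Then $\sigma_+^2+\sigma_-^2=\Var[g(b)]$. Since $(\underline b_1,b_1)$ has the law of $(-U,-b)$, the parallelogram identity gives
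\begin{equation}\label{parity}
\cN_1(g)^2=2\sum_\pm\E\big[(g_\pm(U)-g_\pm(b))^2\big]=4\Var[g(b)]-4\sum_\pm\E[g_\pm(U)g_\pm(b)].
\end{equation}
Exchanging $U$ and $V$ changes $b$ into $-b$, so
\[
\E[g_\pm(U)g_\pm(b)]=\tfrac12\,\E\big[\big(g_\pm(U)\pm g_\pm(V)\big)\,g_\pm(b)\big].
\]
The variable $g_\pm(U)\pm g_\pm(V)$ is centered. This is clear for the lower sign, and for the upper sign $\E[g_+(U)]=\E[g(b)]=0$. By lemma \ref{lem:cov} its second moment is at most $3\Var[g_\pm(U)]\le3\sigma_\pm^2$. Hence $|\E[g_\pm(U)g_\pm(b)]|\le\frac{\sqrt3}2\sigma_\pm^2$. Together with \eref{parity}, this proves the proposition.

\section{Proofs under the hypothesis \ref{H2}}
\subsection{Notations and proof of theorem \ref{thm:criterion}}\label{s:criterion}
We use theorem \ref{thm:identity} with the constants $1/2$ and $8$. For $j\ge n$ and $k\neq0$,
\begin{equation}\label{geom}
\gamma_jR_j^{-m}\le\beta^{j-n}\gamma_nR_n^{-m},\qquad|\hat h_j(k)|\le K|k|^{-m}.
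\end{equation}
Recall that $H^n=\sum_{j\le n}\gamma_jh_j(\cdot/R_j)$, and put $T^n=h-H^n$. Since $\|h_j\|_\infty\le K$,
\begin{equation}\label{HT}
\|H^n\|_\infty\le C\gamma_n,\qquad\|(T^n)^{(m)}\|_\infty\le C\gamma_nR_{n+1}^{-m}.
\end{equation}
The derivatives of $T^n$ of order less than $m$ vanish at $0$, so $|h(x)|\le C\gamma_n(1+|x/R_{n+1}|^m)$. Hence $\Var[h(b_s)]\le C\gamma_{n(t)}^2$ for $s\le t$, and \eref{upper} follows from \eref{twosided}. In particular $S(t)\le C$. From \eref{hhat} and \eref{geom} we also get $a_n\le C$.

Let $Z^x_t=\omega_t.e_2+\int_0^th'(x+b_s)ds$ be the displacement of a tracer started on the streamline $x$, and let $S^x(t)=\Var[Z^x_t]/(t\gamma_{n(t)}^2)$. The following two estimates are proved in subsections \ref{s:lower} and \ref{s:upper}.

\begin{proposition}
Let $t\ge1$ and $n=n(t)$. For all $x\in\R$ and all integers $0\le J\le n$,
\begin{equation}\label{L}
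S^x(t)^{1/2}\ge\gamma_{\max}^{-J}\big(c\,a_{n-J}-C\beta^J\big).
\end{equation}
For all integers $J\ge0$,
\begin{equation}\label{U}
S(t)^{1/2}\le C\big(\gamma_{\max}^J\,a_{n+J}^{1/4}+\beta^J+\gamma_n^{-1}\big).
\end{equation}
\end{proposition}

The ``if'' parts of (i) and (ii) follow from \eref{L} with $J$ large and fixed. If $\liminf a_n=0$, then \eref{U} gives $\liminf S(t)^{1/2}\le C\beta^J$ for every $J$, so $\liminf S(t)=0$. The same argument applies to the upper limits. This proves (i) and (ii).

Suppose that $\ln a_n=o(n)$, and take $J=\lfloor\epsilon n\rfloor$ in \eref{L}, with $0<\epsilon<1$. Then $\beta^J=o(a_{n-J})$, so $S^x(t)^{1/2}\ge\gamma_{\max}^{-\epsilon n}e^{-o(n)}$ uniformly in $x$. Since $\epsilon$ is arbitrary,
\begin{equation}\label{eta}
\eta(t):=\inf_xS^x(t)\ge e^{-o(n(t))}.
\end{equation}
In particular $\ln S(t)=o(n(t))$. Conversely, suppose that $a_N\le e^{-\delta N}$ for some $\delta>0$ and infinitely many $N$. For these $N$, apply \eref{U} with $J=\lfloor\epsilon N\rfloor$, $n=N-J$ and $t=R_n^2$, where $0<\epsilon<1$ and $\epsilon\ln\gamma_{\max}<\delta/4$. All three terms are exponentially small in $n$, so $\ln S(t)$ is not $o(n(t))$. This proves (iii).

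\subsection{Contribution of one frequency: proof of the inequality \eref{L}}\label{s:lower}
Let $p=n-J$ and $\xi=k/R_p$ with $k\ge1$. Put $\delta=1/(2\xi)\le R_p\le\sqrt t$ and $\Delta g(z)=g(z+\delta)-g(z)$. Let $L$ be the largest multiple of $R_n$ not exceeding $\sqrt t$, so that $L\ge\sqrt t/2$. The functional
\[
\cL(g)=\frac1L\int_x^{x+L}(\Delta^{m+1}g)(z)\,e^{-2\pi i\xi z}\,dz
\]
vanishes on affine functions. Since $L$ is a period of both $H^n$ and $e^{-2\pi i\xi z}$, and $e^{2\pi i\xi\delta}=-1$,
\[
\cL(H^n)=(-2)^{m+1}\sum_{j\le n\,:\,\xi R_j\in\Z}\gamma_j\hat h_j(\xi R_j).
\]
By \eref{geom}, this sum differs from $\hat h(\xi)$ by at most $K\sum_{j>n}\gamma_j(R_p/R_j)^m\le C\gamma_p\beta^J$. By \eref{HT} and \eref{geom},
\[
|\cL(T^n)|\le2\delta^m\|(T^n)^{(m)}\|_\infty\le C\gamma_p\beta^J.
\]
Thus
\begin{equation}\label{Lh}
|\cL(h)|\ge|\hat h(\xi)|-C\gamma_p\beta^J .
\end{equation}
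Now let $u=\E[Z_t^x]/t$ and $g(z)=h(z)-uz$. For $s\in[t/2,t]$, the density of $x+b_s$ is at least $c/\sqrt t$ on $[x,x+(m+2)\sqrt t]$. Since $\cL(h)=\cL(g-\E[g(x+b_s)])$, we get
\[
|\cL(h)|\le\frac{2^{m+1}}L\int_x^{x+(m+2)\sqrt t}\big|g(z)-\E[g(x+b_s)]\big|\,dz\le C\Var[g(x+b_s)]^{1/2}.
\]
Theorem \ref{thm:identity}, applied to the stream function $g(x+\cdot)$, gives
\[
\Var[Z_t^x]=\E[(Z_t^x-ut)^2]\ge\frac12\int_{t/2}^t\Var[g(x+b_s)]\,ds\ge c\,t\,|\cL(h)|^2 .
\]
Inserting \eref{Lh} and taking the supremum over $k$, we obtain
\[
\gamma_nS^x(t)^{1/2}\ge\gamma_p(c\,a_p-C\beta^J).
\]
If the right side is negative, \eref{L} is trivial. Otherwise it follows from $\gamma_p/\gamma_n\ge\gamma_{\max}^{-J}$.

\subsection{Truncation in frequency: proof of the inequality \eref{U}}\label{s:upper}
Let $N=n+J$. For $j>N$ write $M_j=R_j/R_N$ and
\[
\tilde h_j(z)=\frac1{M_j}\sum_{l=0}^{M_j-1}h_j\Big(z+\frac l{M_j}\Big)-\hat h_j(0)=\sum_{k\ne0}\hat h_j(kM_j)\,e^{2\pi ikM_jz}.
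\]
This function has mean zero and period $1/M_j$, and $\|\tilde h_j^{(m)}\|_\infty\le K$. Hence $\|\tilde h_j^{(l)}\|_\infty\le KM_j^{l-m}$ for $0\le l\le m$. By \eref{geom}, the series
\[
G=H^N+\sum_{j>N}\gamma_j\tilde h_j(\cdot/R_j)
\]
converges in $C^m$. Its sum has period $R_N$, its Fourier coefficient at the frequency $k/R_N\ne0$ is $\hat h(k/R_N)$, and
\begin{equation}\label{hG}
\|(h-G)^{(m)}\|_\infty\le2K\sum_{j>N}\gamma_jR_j^{-m}\le C\gamma_n\beta^JR_{n+1}^{-m}.
\end{equation}
For every $j$ and every integer $M\ge1$, H\"older's inequality and Parseval's identity give
\[
\sum_{k\ne0}|\hat h_j(kM)|^{3/4}\le\Big(\sum_{k\ne0}k^2|\hat h_j(kM)|^2\Big)^{3/8}\Big(\sum_{k\ne0}|k|^{-6/5}\Big)^{5/8}\le CM^{-3m/4}.
\]
We use this with $M=1$ for $j\le N$ and with $M=M_j$ for $j>N$. As $s\mapsto s^{3/4}$ is subadditive,
\[
\sum_{k\ne0}|\hat h(k/R_N)|^{3/4}\le C\sum_{j\le N}\gamma_j^{3/4}+C\sum_{j>N}(\gamma_jM_j^{-m})^{3/4}\le C\gamma_N^{3/4}.
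\]
Each $|\hat h(k/R_N)|$ is at most $\gamma_Na_N$, so
\[
\Osc(G):=\sup G-\inf G\le2\sum_{k\ne0}|\hat h(k/R_N)|\le C\gamma_N\,a_N^{1/4}.
\]
Since $m\le2$, the Taylor polynomial of degree $m-1$ of $h-G$ at $0$ is affine. By \eref{hG} there is thus an affine function $\ell$ such that for all $z$
\[
|h(z)-\ell(z)|\le C\gamma_Na_N^{1/4}+C\gamma_n\beta^J|z/R_{n+1}|^m .
\]
Subtracting $\ell$ from $h$ shifts $Z_t$ by a constant, which does not change its variance. Theorem \ref{thm:identity} applied to $h-\ell$, together with $t<R_{n+1}^2$, gives
\[
\Var[Z_t]\le t+8\int_0^t\E\big[(h-\ell)(b_s)^2\big]ds\le t+Ct\big(\gamma_Na_N^{1/4}+\gamma_n\beta^J\big)^2 .
\]
As $\gamma_N\le\gamma_{\max}^J\gamma_n$, this proves \eref{U}.

\subsection{Optimal separation between scales: proof of the equation \eref{sharp}}\label{s:threshold}
To cancel the low harmonics of one scale, the following scales must carry high harmonics. We show that the bound $\Lambda<\lambda_*$ does not allow this to happen at many consecutive scales.

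Write $\rho=\rho_{\min}$, $\gamma=\gamma_{\max}$, $\lambda=\lambda_*$ and
\[
P_n=\sum_{k\ge1}(\lambda-k^{2m})_+|\hat h_n(k)|^2,\qquad Q_n=\sum_{k\ge1}(k^{2m}-\lambda)_+|\hat h_n(k)|^2 .
\]
By Parseval's identity,
\begin{equation}\label{parseval}
\sum_{k\ge1}|\hat h_n(k)|^2=\frac12,\qquad\sum_{k\ge1}k^{2m}|\hat h_n(k)|^2\le\frac\Lambda2 .
\end{equation}
Since $\lambda<\rho^{2m}$, we get
\begin{equation}\label{PQ}
P_n-Q_n\ge\frac{\lambda-\Lambda}2,\qquad Q_n\le\frac\Lambda2,\qquad P_n\le(\lambda-1)\sum_{k=1}^{\rho-1}|\hat h_n(k)|^2 .
\end{equation}
Let $1\le k<\rho$. For $l<n$ one has $0<kR_l/R_n<1$, so $n$ is the first scale that contributes to the frequency $k/R_n$. Put $k_{n,j}=kR_{n+j}/R_n\ge\rho^j$. Then
\[
\hat h(k/R_n)=\gamma_n\hat h_n(k)+\sum_{j\ge1}\gamma_{n+j}\hat h_{n+j}(k_{n,j}),
\]
and by \eref{geom}, for any integer $J\ge1$,
\[
|\hat h_n(k)|\le\sum_{j=1}^J\gamma^j|\hat h_{n+j}(k_{n,j})|+a_n+C\beta^J .
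\]
The Cauchy--Schwarz inequality and \eref{secular} give
\[
\Big(\sum_{j=1}^J\gamma^j|\hat h_{n+j}(k_{n,j})|\Big)^2\le\frac1{\lambda-1}\sum_{j=1}^J(k_{n,j}^{2m}-\lambda)|\hat h_{n+j}(k_{n,j})|^2 .
\]
If $0\le w\le1$ and $w\le s+e$ with $s,e\ge0$, then $w^2\le s^2+2e$. We apply this with $w=|\hat h_n(k)|$ and use the last inequality of \eref{PQ}. This gives
\begin{equation}\label{Pn}
P_n\le\sum_{k=1}^{\rho-1}\sum_{j=1}^J(k_{n,j}^{2m}-\lambda)|\hat h_{n+j}(k_{n,j})|^2+C(a_n+\beta^J).
\end{equation}
Each term of the double sum is a term of $Q_{n+j}$, and different triples $(n,k,j)$ give different terms. Indeed, the pair $(n+j,k_{n,j})$ determines the frequency $k/R_n$, which determines $n$ as its first contributing scale, and hence $k$ and $j$.

Let $N\ge J^2$, and sum \eref{Pn} over $N-J^2<n\le N$. The sequence $\gamma_na_n$ is nondecreasing, so $a_n\le\gamma^{J^2}a_N$ in this range. We obtain
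\[
\sum_{N-J^2<n\le N}P_n\le\sum_{N-J^2<n\le N+J}Q_n+CJ^2\big(\gamma^{J^2}a_N+\beta^J\big).
\]
Using \eref{PQ} and dividing by $J^2$,
\[
\frac{\lambda-\Lambda}2\le\frac\Lambda{2J}+C\beta^J+C\gamma^{J^2}a_N .
\]
Choose $J$ so that the first two terms on the right add up to at most $(\lambda-\Lambda)/4$. Then $a_N$ is bounded below for all $N\ge J^2$. By \eref{L}, $S(t)$ is bounded below as soon as $n(t)$ exceeds some $n_0$. For the remaining $t\geq 1$, use $S(t)\ge\gamma_{n(t)}^{-2}\geq\gamma^{-2n_0}$. All these bounds depend only on $\lambda-\Lambda$ and the usual parameters. With \eref{upper}, this proves \eref{sharp}.

It remains to check that \eref{explicit} implies $\Lambda<\lambda_*$. It gives $1\le\Lambda\le\lambda_0$, where $\lambda_0=\rho^{2m}/(1+\gamma^2)$. For $j\ge1$ one has $\rho^{2mj}-\lambda_0\ge\rho^{2mj}\gamma^2/(1+\gamma^2)$. So at $\lambda_0$ the left side of \eref{secular} is at most
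\[
(\lambda_0-1)\,\frac{1+\gamma^2}{\rho^{2m}-\gamma^2}=\frac{\rho^{2m}-\gamma^2-1}{\rho^{2m}-\gamma^2}<1 ,
\]
and $\lambda_0<\lambda_*$. The optimality of $\lambda_*$ is proved in subsection \ref{s:examples}.

\subsection{Exceptional amplitudes: proof of theorem \ref{thm:generic} (a) and (b)}
Fix an integer $k_0\ge\sqrt{2\Lambda}$. By \eref{parseval}, $\sum_{k>k_0}|\hat h_n(k)|^2\le1/4$. So for each $n$ there is $k_n\in\{1,\dots,k_0\}$ with $|\hat h_n(k_n)|^2\ge1/(4k_0)$. Let $\xi_n=k_n/R_n$. If $j<n$ and $\xi_nR_j\in\Z$, then $2^{n-j}\le k_0$, and hence $j\ge n-k_0$. We can therefore define the power series
\[
F_n(z)=\sum_{j\,:\,\xi_nR_j\in\Z}\frac{\gamma_j}{\gamma_n}\,\hat h_j(\xi_nR_j)\,z^{j-n+k_0}.
\]
By \eref{hhat} and \eref{aS},
\begin{equation}\label{Fa}
|F_n(\theta)|\le\theta^{k_0}a_n(\theta)\qquad\text{for }\theta\in I.
\end{equation}
By \eref{geom}, the coefficient of $z^l$ in $F_n$ has modulus at most $C\beta^l$. So $(F_n)$ is a normal family in the disc $|z|<1/\beta$. The coefficient of $z^{k_0}$ is $\hat h_n(k_n)$, so no subsequential limit vanishes identically.

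Let $F$ be one such limit. If $S_\theta(t)\to0$, then $a_n(\theta)\to0$ by theorem \ref{thm:criterion} (ii), and $F(\theta)=0$ by \eref{Fa}. This proves (a).

To prove (b), fix $0<r<r'<r''<1/\beta$. By normality and Hurwitz's theorem, the number of zeros of $F_n$ in $|z|\le r'$, counted with multiplicity, is bounded by some $d\ge1$ independent of $n$. Let $\Pi_n$ be the monic polynomial with these zeros. The holomorphic functions $F_n/\Pi_n$ are uniformly bounded on $|z|=r''$, and hence on $|z|\le r''$. They have no zero in $|z|\le r'$. No subsequence of them tends to $0$, since otherwise a subsequence of $F_n$ would. By Hurwitz's theorem their subsequential limits have no zero in $|z|<r'$. Therefore there is $c_r>0$ such that
\[
|F_n(z)|\ge c_r|\Pi_n(z)|\qquad\text{for all $n$ and all }|z|\le r .
\]
Let $\epsilon>0$. For large $n$, the set $E_n=\{\theta\in[0,r]:|F_n(\theta)|\le e^{-\epsilon n}\}$ is thus covered by $d$ intervals of length $2(e^{-\epsilon n}/c_r)^{1/d}$. Any positive power of these lengths is summable in $n$, so $\limsup E_n$ has Hausdorff dimension zero. Take a countable union over $\epsilon\downarrow0$ and $r\uparrow1/\beta$. Outside the resulting set, \eref{Fa} gives $\ln a_n(\theta)=o(n)$, and (b) follows from theorem \ref{thm:criterion} (iii).

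\subsection{Overlapping ratios: optimality in theorems \ref{thm:threshold} and \ref{thm:generic}}\label{s:examples}
In this subsection $R_n=\rho^n$ and $\gamma_n=\gamma^n$, with $1<\gamma<\rho^m$. We write $\chi(x)=\cos(2\pi x)-1$.

\paragraph*{The threshold $\lambda_*$}
For $j\ge0$ let $u_j=\gamma^j/(\rho^{2mj}-\lambda_*)$. Equation \eref{secular} says that
\begin{equation}\label{uj}
\sum_{j\ge0}(\rho^{2mj}-\lambda_*)u_j^2=\sum_{j\ge0}\gamma^ju_j=0 .
\end{equation}
For all $n$ take $h_n(x)=\kappa\sum_{j\ge0}u_j\chi(\rho^jx)$, where $\kappa$ normalizes the variance. The series converges in $C^m$, because $\rho^{mj}|u_j|=O(\beta^j)$. Hypothesis \ref{H2} holds, and \eref{uj} gives $\Lambda=\sum\rho^{2mj}u_j^2/\sum u_j^2=\lambda_*$. Grouping the terms of \eref{series} according to $l=n-j$,
\[
h(x)=\kappa\sum_{l\in\Z}\gamma^l\chi(\rho^{-l}x)\sum_{j\ge\max(0,-l)}\gamma^ju_j .
\]
The double series converges absolutely, since $1<\gamma<\rho^2$ and $\sum\gamma^j|u_j|<\infty$. By \eref{uj} the terms with $l\ge0$ vanish. So $h$ has period $1$, and $\E[Z_t^2]\asymp t$ by theorem \ref{thm:identity}. This completes the proof of theorem \ref{thm:threshold}.

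Requiring smooth profiles would not change the threshold. If the sum in \eref{secular} is truncated, the same construction gives trigonometric polynomials with $\Lambda$ arbitrarily close to $\lambda_*$.

\paragraph*{The condition \eref{explicit}}
For $\zeta\in(1,\rho^m)$ let
\[
\phi_\zeta(x)=\kappa_\zeta\big(\zeta\chi(x)-\chi(\rho x)\big),\qquad\kappa_\zeta=\sqrt{2/(1+\zeta^2)} .
\]
If $h_n=\phi_\gamma$ for all $n$, the series \eref{series} telescopes to $-\kappa_\gamma\chi(\rho x)$, and the diffusion is normal. For this flow $(2\pi)^{-m}K\sqrt{1+\gamma^2}\le\sqrt2(\gamma+\rho^m)<2\sqrt2\,\rho^m$.

\paragraph*{The exceptional set}
Let $(\zeta_i)_{i\ge0}$ be dense in $(1,\rho^m)$, and take $h_n=\phi_{\zeta_i}$ for $2^i-1\le n<2^{i+1}-1$. Varying $\theta$ in $I$ amounts to varying $\gamma$ in $(1,\rho^m)$. The only positive frequencies present are the $\rho^{-l}$ with $l\ge-1$. One has $|\hat h(\rho^{-l})|\le C\gamma^l$ for all of them, and
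\[
\hat h(\rho^{-l})=\tfrac12\kappa_{\zeta_i}\gamma^l(\zeta_i-\gamma)\qquad\text{for }2^i-1\le l\le2^{i+1}-3 .
\]
For $i\ge1$ and $N=2^{i+1}-3$, this gives $a_N\le C(|\zeta_i-\gamma|+\gamma^{-2^i})$. Hence $\liminf a_n=0$ for every $\gamma$. Moreover $\ln a_n$ is not $o(n)$ if $|\gamma-\zeta_i|<e^{-2^i}$ for infinitely many $i$, and these $\gamma$ form a dense $G_\delta$ set. By theorem \ref{thm:criterion}, this completes the proof of theorem \ref{thm:generic}.

\subsection{Anomalous behavior of the paths: proof of theorem \ref{thm:paths}}\label{s:paths}
Let $t\geq1$, $n=n(t)$ and $x\in\R$. By the It\^o formula,
\[
\int_0^s(H^n)'(x+b_u)\,du=2\int_0^{b_s}H^n(x+z)\,dz-2\int_0^sH^n(x+b_u)\,db_u .
\]
Since $m\le2$, \eref{HT} gives $|(T^n)'(x+z)-(T^n)'(x)|\le C\gamma_nt^{-m/2}|z|^{m-1}$. Using $\|H^n\|_\infty\le C\gamma_n$ and the Burkholder--Davis--Gundy inequality, we get for every $q\ge1$, uniformly in $x$,
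\begin{equation}\label{moments}
\Big\|\sup_{s\le t}\big|Z_s^x-s\,(T^n)'(x)\big|\Big\|_{L^q}\le C_q\sqrt t\,\gamma_n .
\end{equation}
Also $t|(T^n)'(0)|\le C\sqrt t\,\gamma_n$: for $m=1$ this follows from \eref{HT}, and for $m=2$ the left side is zero. Hence
\begin{equation}\label{moments0}
\Big\|\sup_{s\le t}|Z_s|\Big\|_{L^q}\le C_q\sqrt t\,\gamma_{n(t)}.
\end{equation}
If $\liminf a_n>0$, then $\E[Z_t^2]\asymp t\gamma_{n(t)}^2$ by theorem \ref{thm:criterion}. The lower bound on $\E[|Z_t|^q]$ follows from Jensen's inequality for $q\ge2$. For $q<2$ it follows from \eref{moments0} and H\"older's inequality between the exponents $q$, $2$ and $4$. The upper bounds follow from \eref{moments0}.

We turn to \eref{as}. Since $r_n\ge2$,
\begin{equation}\label{slow}
0\le n(t)-n(\tau)\le1+\frac{\ln(t/\tau)}{\ln4}\qquad\text{for }1\le\tau\le t .
\end{equation}
It is therefore enough to prove \eref{as} along $t=2^k$. By \eref{moments0} with $q=2$ and the Borel--Cantelli lemma, almost surely $\sup_{s\le t}|Z_s|\le k\sqrt t\,\gamma_{n(t)}$ for large $k$.

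For the lower bound, let $\tau\ge1$ and let $Y$ be the square of the difference of two independent copies of $Z^x_\tau$. With $\eta$ as in \eref{eta}, $\E[Y]\ge2\eta(\tau)\tau\gamma_{n(\tau)}^2$. By \eref{moments}, $\E[Y^2]\le C\tau^2\gamma_{n(\tau)}^4$. The Paley--Zygmund inequality gives $\P(Y\ge\E[Y]/2)\ge c\,\eta(\tau)^2$. So for every $x$,
\[
\P\Big(|Z_\tau^x|\ge\tfrac12\sqrt{\eta(\tau)\tau}\,\gamma_{n(\tau)}\Big)\ge c\,\eta(\tau)^2 .
\]
Take $\tau=t^{1-\epsilon}$ with $0<\epsilon<1$. By the Markov property at the multiples of $\tau$,
\[
\P\Big(\sup_{s\le t}|Z_s|<\tfrac14\sqrt{\eta(\tau)\tau}\,\gamma_{n(\tau)}\Big)\le\big(1-c\,\eta(\tau)^2\big)^{\lfloor t^\epsilon\rfloor}.
\]
By \eref{eta} and \eref{slow}, $\eta(\tau)\ge t^{-o(1)}$, so these probabilities are summable along $t=2^k$. By \eref{slow} again, $\gamma_{n(\tau)}\ge c\,t^{-C\epsilon}\gamma_{n(t)}$. We apply the Borel--Cantelli lemma and let $\epsilon\to0$ along a sequence. This proves \eref{as}.

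\subsection{Self-similar flows: proof of theorem \ref{thm:selfsimilar}}
One has $|\phi(z)|\le K\min(1,|z|^m)$ and $1<\gamma<\rho^m$. So $W$ is continuous, $W(\rho x)=\gamma W(x)$ and $|W(x)|\le C|x|^\alpha$. The difference
\[
W(x)-h(x)=\sum_{n\ge1}\gamma^{-n}\phi(\rho^nx)
\]
is bounded and has period $1$. If $W\equiv0$, then $h$ is periodic and $\E[Z_t^2]\asymp t$ by theorem \ref{thm:identity}. In that case $S(t)\to0$, so the last assertion of the theorem follows from theorem \ref{thm:generic} (a).

If $W\not\equiv0$, then $W$ is not constant, since $W(0)=0$. Hence $\cN_s(W)>0$ for all $s>0$, by proposition \ref{prop:gap}. Moreover $\cN_s(W)\le Cs^{\alpha/2}$, and Brownian scaling gives $\cN_{\rho^2s}(W)^2=\rho^{2\alpha}\cN_s(W)^2$. So
\[
\Psi(\ln t):=t^{-1-\alpha}\int_0^t\cN_s(W)^2\,ds
\]
defines a continuous positive function of period $2\ln\rho$. Finally $|\cN_s(h)-\cN_s(W)|\le\cN_s(h-W)\le C$, and \eref{identity} gives
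\[
\E[Z_t^2]=t+\int_0^t\cN_s(h)^2\,ds=t^{1+\alpha}\,\Psi(\ln t)+O(t^{1+\alpha/2}).
\]

\end{document}
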